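\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\renewcommand{\a}{\alpha}
\newcommand{\la}{\lambda}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\ex}{\mathrm e}
\newcommand{\cE}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\std}{\stackrel{d}{\to}}
\newcommand{\bfX}{\mathbf X}
\newcommand{\bfS}{\mathbf S}
\newcommand{\bfR}{\mathbf R}
\newcommand{\bfW}{\mathbf W}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfT}{\mathbf T}
\newcommand{\bfJ}{\mathbf J}
\newcommand{\bfu}{\mathbf u}
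\newcommand{\bfx}{\mathbf x}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bfxi}{\boldsymbol\xi}
\newcommand{\bfTh}{\boldsymbol\Theta}
\allowdisplaybreaks

\begin{document}
\title{Sharp moments and tails for the limits of self-normalized partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit in law of the partial sums of a regularly varying stationary sequence with index $\a\in(0,2)\setminus\{1\}$, divided by the $\ell^p$-modulus of the sample, $\a<p\le\infty$. Matsui, Mikosch and Wintenberger gave sufficient conditions for certain integer moments of this limit to be finite, and proved necessity for $p=\infty$. We give a necessary and sufficient condition for every real order and every $p$, and determine the $L^q$-norms, $q\ge2$, up to constants that depend neither on $q$ nor on the model. The assumptions of the limit theorem alone turn out to imply a finite moment of order $(2p-\a)/(p-1)$, and this order is optimal. In particular, the variance is always finite. We also find the exact tail asymptotics of the limit when the sum over an extremal cluster is regularly varying or satisfies a Cram\'er condition. For GARCH$(1,1)$ processes and affine stochastic recurrence equations the studentized limit is sub-Gaussian.
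\end{abstract}

\maketitle
\noindent{\em MSC2020 subject classifications:} Primary 60F05; Secondary 60E15, 60G51, 60G70.

\section{Introduction}
Dividing a sum of heavy-tailed observations by a norm of the sample removes the unknown scale and limits the influence of any single large value. In a time series, however, large values come in clusters, and a long cluster contributes much more to the sum than to the norm. This paper measures how much of the benefit of self-normalization survives clustering, in terms of the moments and tails of the limit law.

\subsection{Self-normalized sums with infinite variance}
Let $(\bfX_t)_{t\in\Z}$ be a stationary $\R^d$-valued sequence which is {\em regularly varying with index} $\a$ in the sense of Basrak and Segers \cite{BS}. That is, given $|\bfX_0|>x$, the finite-dimensional distributions of $(\bfX_t/x)$ converge as $x\to\infty$ to those of $(Y\bfTh_t)$. Here $\P(Y>y)=y^{-\a}$, $y\ge1$, and $Y$ is independent of the {\em spectral tail process} $\bfTh=(\bfTh_t)$. Put
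\[
\bfS_n=\sum_{t=1}^n\bfX_t\,,\qquad \gamma_{n,p}=\Big(\sum_{t=1}^n|\bfX_t|^p\Big)^{1/p}\,,\qquad \gamma_{n,\infty}=\max_{1\le t\le n}|\bfX_t|\,.
\]
For $\a<2$, stable limit theory for $\bfS_n$ was developed by Davis and Hsing \cite{DH}, among others; see the monograph \cite{MW}. Under the conditions recalled in Section~\ref{sec:prelim}, Matsui et al.\ \cite{MMW1} proved that
\[
\bfS_n/\gamma_{n,p}\std\bfR_{\a,p}\,,\qquad n\to\infty\,,\qquad \a<p\le\infty\,.
\]
The dependence structure enters the limit only through a random vector $\bfW^{(p)}$, the sum over an extremal cluster of unit $\ell^p$-modulus; see \eqref{eq:W}.

\subsection{Known results on moments}
Our starting point is the recent paper of Matsui et al.\ \cite{MMW2}. Its main result, Theorem~3.1, states that $\E|\bfW^{(p)}|^m<\infty$ implies $\E|\bfR_{\a,p}|^m<\infty$ for integers $m$ if $\a<1$, and for even integers $m$ if $\a>1$. For these $m$ the converse is proved when $p=\infty$. For some other orders, and for a converse with $p<\infty$, the same paper uses H\"older's inequality, which loses in the order of the moment. It also shows that all moments are finite for several standard models, and that some moments can be infinite in general.

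\subsection{The iid case}
For iid real-valued data, the law of $R_{\a,\infty}$ goes back to Darling \cite{Da}, and that of $R_{\a,p}$ to Logan et al.\ \cite{LMRS}, who described the Gaussian-type decay of the density of $R_{\a,2}$. Gin\'e et al.\ \cite{GGM} proved that tight studentized sums are uniformly sub-Gaussian. Moderate deviations on the logarithmic scale were obtained by Shao \cite{Sh} for finite $p>1$ and by Horv\'ath and Shao \cite{HS} for $p=\infty$.

\subsection{Goals of this paper}
Section~\ref{sec:prelim} contains the assumptions and two tools. The first bounds $\bfW^{(p)}$ in terms of the number of exceedances in a cluster. The second represents $\bfR_{\a,p}$, up to an independent factor, through a L\'evy process stopped at an exponential time.

The main result is Theorem~\ref{thm:main} in Section~\ref{sec:mom}. It states that for all $p\in(\a,\infty]$ and all real $q\ge2$,
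\[
\|\bfR_{\a,p}\|_{L^q}\asymp\sup_{2\le r\le q}\Big(\frac qr\Big)^{1-1/p}\|\bfW^{(p)}\|_{L^r}\,,
\]
with constants depending only on $\a,p,d$. This removes the restrictions on the order and on $p$ in \cite[Theorem~3.1]{MMW2}. Since the estimate is uniform in $q$, it also settles the existence of exponential moments. For $p>1$ the theorem shows further that no moment condition is needed up to the order
\begin{equation}\label{eq:qstar}
q_*=\frac{2p-\a}{p-1}=2+\frac{2-\a}{p-1}\,.
\end{equation}
For studentized sums $q_*=4-\a$, and for $p=\infty$ we have $q_*=2$.

Section~\ref{sec:tails} gives asymptotic equivalents for the tails of the limit. In Section~\ref{sec:ex} we treat concrete models and prove that $q_*$ is optimal for every $\a$ and $p$. Section~\ref{sec:formula} gives a closed formula for all integer moments. As in \cite{MMW2}, we exclude $\a=1$, and the results concern the limit law rather than $\bfS_n/\gamma_{n,p}$ for finite $n$.

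\section{Preliminaries}\label{sec:prelim}
In all that follows, $(\bfX_t)$ is stationary and regularly varying with index $\a\in(0,2)\setminus\{1\}$, it is centered if $\a>1$, and $p\in(\a,\infty]$. We use the convention $1/\infty=0$ and choose $(a_n)$ with $n\P(|\bfX_0|>a_n)\to1$. We write $\|\cdot\|_p$ for the $\ell^p$-modulus of a sequence and $\|\cdot\|_{L^q}=(\E|\cdot|^q)^{1/q}$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Mixing and anti-clustering conditions}
Our standing assumptions are those of \cite{MMW2}. For $\bfu\in\R^d$, $x>0$, $\la\ge0$ let
\[
\Psi_{n,r}=\E\big[\exp\big(ia_n^{-1}\bfu^\top\bfS_r-\la a_n^{-p}\gamma_{r,p}^p\big)\1(\gamma_{r,\infty}\le xa_n)\big]\,,
\]
where the term with $\la$ is omitted if $p=\infty$. We assume that there are integers $r_n\to\infty$ with $k_n=[n/r_n]\to\infty$ such that
\begin{gather}
\Psi_{n,n}-\Psi_{n,r_n}^{k_n}\to0\qquad\text{for all }\bfu,x,\la\,,\label{eq:mix}\\
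\lim_{l\to\infty}\limsup_{n\to\infty}\,n\sum_{j=l}^{r_n}\E\big[(|\bfX_j/a_n|\wedge1)(|\bfX_0/a_n|\wedge1)\big]=0\,.\label{eq:ac}
\end{gather}

\subsection{Joint convergence of sums and moduli}
Under these conditions $\|\bfTh\|_\a<\infty$ a.s. Put $\bfQ=\bfTh/\|\bfTh\|_\a$ and $c_p=\E\|\bfQ\|_p^\a\in(0,1]$, and define
\begin{equation}\label{eq:W}
\P(\bfQ^{(p)}\in\cdot)=c_p^{-1}\E\big[\|\bfQ\|_p^\a\,\1(\bfQ/\|\bfQ\|_p\in\cdot)\big]\,,\qquad \bfW^{(p)}=\sum_{t\in\Z}\bfQ^{(p)}_t\,.
\end{equation}
We often abbreviate $\bfW=\bfW^{(p)}$ and $\bfR=\bfR_{\a,p}$, and we drop the boldface if $d=1$. Let $\nu(dy)=\a y^{-\a-1}dy$ on $(0,\infty)$. The next result is due to Matsui et al.\ \cite{MMW1}. We state it after the change of measure \eqref{eq:W}; cf.\ Theorem~2.1 and Lemma~2.6 in \cite{MMW2}.

\begin{theorem}\label{thm:limit}
We have $c_p^{-1/\a}a_n^{-1}(\bfS_n,\gamma_{n,p})\std(\bfxi,\zeta)$ with $\zeta>0$ a.s., so that $\bfR_{\a,p}=\bfxi/\zeta$. If $p<\infty$, then $\E\,\ex^{i\bfu^\top\bfxi-\la\zeta^p}=\ex^{-\psi(\bfu,\la)}$, where
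\begin{equation}\label{eq:psi}
\psi(\bfu,\la)=\int_0^\infty\E\big[1-\ex^{iy\bfu^\top\bfW}\ex^{-\la y^p}+iy\bfu^\top\bfW\,\1(\a>1)\big]\,\nu(dy)\,.
\end{equation}
If $p=\infty$, the same holds with $\1(\zeta\le x)$ and $\1(y\le x)$ in place of $\ex^{-\la\zeta^p}$ and $\ex^{-\la y^p}$.
\end{theorem}

We will also need the time-change formula \cite{BS,PS}: for $t\in\Z$ and measurable $h\ge0$,
\begin{equation}\label{eq:tc}
\E\big[|\bfTh_t|^\a\,h\big((\bfTh_{t+s})_{s\in\Z}/|\bfTh_t|\big)\big]=\E\big[h(\bfTh)\1(\bfTh_{-t}\ne\mathbf 0)\big]\,.
\end{equation}

\subsection{Cluster sums and the number of exceedances}
Consider the number of exceedances of the tail process and the extremogram of Davis and Mikosch \cite{DM},
\[
N=\#\{t\in\Z:Y|\bfTh_t|>1\}\,,\qquad \rho(t)=\P(Y|\bfTh_t|>1)=\E[|\bfTh_t|^\a\wedge1]\,.
\]
Since $\rho(t)=\lim_n n\P(|\bfX_0|>a_n,|\bfX_t|>a_n)$, stationarity gives $\rho(-t)=\rho(t)$.

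\begin{lemma}\label{lem:cluster}
We have $\E N<\infty$. If $p>1$, $q\ge q_*$ and $\kappa=q-(q-\a)/p$, then
\begin{equation}\label{eq:cluster}
\E\|\bfQ^{(p)}\|_1^q\le c_p^{-1}\Big(\frac2{2-\a}+\frac1{p-1}\Big)^q\,\E N^{\kappa-1}\,.
\end{equation}
In particular, $\E|\bfW^{(p)}|^{q_*}<\infty$ for $p>1$, and $\E|\bfW^{(p)}|^2<\infty$ for every $p>\a$.
\end{lemma}

\begin{proof}
For fixed $l\le m$, the sum $\sum_{j=l}^m\rho(j)$ is at most the upper limit in \eqref{eq:ac}, which is finite for large $l$. Hence $\E N=\sum_t\rho(t)<\infty$.

Note that $\kappa\ge2$, with equality for $q=q_*$. For a sequence $\bfx$ put
\[
n_\bfx(y)=\#\{t:|\bfx_t|>y\}\,,\qquad F(\bfx)=\int_0^\infty n_\bfx(y)^\kappa\,\a y^{\a-1}dy\,.
\]
Suppose that $\|\bfx\|_p=1$ and $F=F(\bfx)<\infty$. As $n_\bfx$ is non-increasing, $y^\a n_\bfx(y)^\kappa\le F$. If $p<\infty$ we also have $n_\bfx(y)\le y^{-p}$. With $\delta=F^{-1/(p\kappa-\a)}$ and $q=(p\kappa-\a)/(p-1)$ it follows that
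\begin{equation}\label{eq:det}
\|\bfx\|_1=\int_0^\infty n_\bfx(y)\,dy\le\frac{F^{1/\kappa}\delta^{1-\a/\kappa}}{1-\a/\kappa}+\frac{\delta^{1-p}}{p-1}\le\Big(\frac2{2-\a}+\frac1{p-1}\Big)F^{1/q}\,.
\end{equation}
If $p=\infty$, then $q=\kappa$ and $n_\bfx=0$ on $[1,\infty)$, so the final bound holds as well.

We compute $\E F(\bfQ^{(p)})$ by the usual size-biasing argument; cf.\ \cite{PS}. Since $F$ is $\a$-homogeneous, $c_p\E F(\bfQ^{(p)})=\E[F(\bfTh)/\|\bfTh\|_\a^\a]$. Moreover,
\[
F(\bfx)=\sum_{t:\,\bfx_t\ne\mathbf0}|\bfx_t|^\a f(\bfx/|\bfx_t|)\,,\qquad f(\bfx)=\int_0^1n_\bfx(y)^{\kappa-1}\a y^{\a-1}dy\,,
\]
and $f$ is shift-invariant. Applying \eqref{eq:tc} to $h(\bfx)=f(\bfx)|\bfx_{-t}|^\a/\|\bfx\|_\a^\a$ and using $|\bfTh_0|=1$, we get
\[
c_p\E F(\bfQ^{(p)})=\sum_{t\in\Z}\E\Big[f(\bfTh)\frac{|\bfTh_{-t}|^\a}{\|\bfTh\|_\a^\a}\Big]=\E f(\bfTh)=\E N^{\kappa-1}\,,
\]
because $1/Y$ has density $\a y^{\a-1}$ on $(0,1)$. Together with \eqref{eq:det} this proves \eqref{eq:cluster}. Finally, for $p\le1$ we have $|\bfW|\le\|\bfQ^{(p)}\|_p=1$.
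\end{proof}

\subsection{L\'evy process representation of the limit}
Let $V=1$ if $p=\infty$, and let $V^p$ be standard exponential otherwise. Write $\ov F(y)=\P(V>y)$ and $g=\E V^{-\a}=\Gamma(1-\a/p)$. Define a random variable $U$, a measure $\nu_p$ and constants $b_r$, $r\ge1$, by
\begin{gather*}
\P(U\in\cdot)=g^{-1}\E[V^{-\a}\1(V\in\cdot)]\,,\qquad \nu_p(dy)=g^{-1}\ov F(y)\,\nu(dy)\,,\\
b_r=\frac{\a}{r-\a}\,\E U^r=\frac{\a}{r-\a}\,\frac{\Gamma(1+(r-\a)/p)}{\Gamma(1-\a/p)}\,.
\end{gather*}
Fubini's theorem gives
\begin{equation}\label{eq:fub}
\int(1-\ov F)\,d\nu=g\,,\qquad \int y\big(\ov F(y)-\1(\a>1)\big)\nu(dy)=g\,b_1\,,
\end{equation}
and $\int y^r\nu_p(dy)=b_r$ for $r>\a$. Hence the measure $\Pi=\int\P(y\bfW\in\cdot)\,\nu_p(dy)$ on $\R^d\setminus\{\mathbf0\}$ satisfies
\begin{equation}\label{eq:pir}
\int|\bfz|^r\,\Pi(d\bfz)=b_r\,\E|\bfW|^r\,,\qquad r\ge2\,.
\end{equation}
This is finite for $r=2$ by Lemma~\ref{lem:cluster}. So there is a L\'evy process $(\bfL_t)$ with $\E\,\ex^{i\bfu^\top\bfL_t}=\ex^{t\chi(\bfu)}$, where
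\[
\chi(\bfu)=i\,b_1\bfu^\top\E\bfW+\int\big(\ex^{i\bfu^\top\bfz}-1-i\bfu^\top\bfz\big)\,\Pi(d\bfz)\,.
\]

\begin{proposition}\label{prop:rep}
Let $\cE$ be standard exponential, and let $V$, $\bfR_{\a,p}$, $U$, $\bfW^{(p)}$, $(\bfL_t)$, $\cE$ be independent. Then
\begin{equation}\label{eq:rep}
V\,\bfR_{\a,p}\eqd\bfT:=U\,\bfW^{(p)}+\bfL_\cE\,.
\end{equation}
\end{proposition}

For $p=\infty$ this restates the Darling-type formula in \cite[Corollary~4.1]{MMW1}. Randomizing the scale is a classical device. It underlies the transform identities of \cite{LMRS} in the iid case, and for $p=1$ it is the method of Barlow, Pitman and Yor \cite{BPY} for generalized arcsine laws; see Pitman \cite{Pi} for a survey.

\begin{proof}
We have to show that
\begin{equation}\label{eq:chf}
\E\,\ex^{iV\bfu^\top\bfR}=\frac{\E\,\ex^{iU\bfu^\top\bfW}}{1-\chi(\bfu)}\,.
\end{equation}
Let $p<\infty$ and write $\psi_\la=\partial\psi/\partial\la$. From \eqref{eq:psi} and \eqref{eq:fub},
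\[
\psi(\bfu,1)=g\,(1-\chi(\bfu))\,,\qquad \psi_\la(\bfu,1)=\frac{\a g}p\,\E\,\ex^{iU\bfu^\top\bfW}\,,
\]
and $\psi(t^{1/p}\bfu,t\la)=t^{\a/p}\psi(\bfu,\la)$. Given $(\bfxi,\zeta)$, the variable $(V/\zeta)^p$ is exponential with rate $\zeta^p$. Since $\operatorname{Re}\psi(\bfu,1)\ge g>0$,
\begin{align*}
\E\,\ex^{iV\bfu^\top\bfR}&=\int_0^\infty\E\big[\zeta^p\ex^{it^{1/p}\bfu^\top\bfxi-t\zeta^p}\big]dt\\
&=\psi_\la(\bfu,1)\int_0^\infty t^{\a/p-1}\ex^{-t^{\a/p}\psi(\bfu,1)}dt=\frac p\a\,\frac{\psi_\la(\bfu,1)}{\psi(\bfu,1)}\,,
\end{align*}
which is \eqref{eq:chf}. For $p=\infty$, differentiation with respect to $x$ in Theorem~\ref{thm:limit} yields
\[
\E\big[\ex^{i\bfu^\top\bfxi}\mid\zeta=x\big]\,\P(\zeta\in dx)=\E\big[\ex^{ix\bfu^\top\bfW}\big]\,\ex^{-x^{-\a}(1-\chi(x\bfu))}\,\nu(dx)\,.
\]
By continuity in $\bfu$, for almost every $x$ this holds for all $\bfu$. Replace $\bfu$ by $\bfu/x$ and integrate over $x$.
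\end{proof}

\section{Moments of $\bfR_{\a,p}$ of arbitrary order}\label{sec:mom}
Recall $q_*$ from \eqref{eq:qstar}. For $p\le1$ one has $|\bfR_{\a,p}|\le1$, so the case of interest is $p>1$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:mix} and \eqref{eq:ac}, and let $\a\in(0,2)\setminus\{1\}$, $p\in(\a,\infty]$.
\begin{enumerate}
\item[\rm1.] There is a constant $C$, depending only on $\a,p,d$, such that for every real $q\ge2$,
\begin{equation}\label{eq:main}
C^{-1}\|\bfR_{\a,p}\|_{L^q}\le\sup_{2\le r\le q}\Big(\frac qr\Big)^{1-1/p}\|\bfW^{(p)}\|_{L^r}\le C\,\|\bfR_{\a,p}\|_{L^q}\,,
\end{equation}
where infinite values are allowed.
\item[\rm2.] For every real $q>0$, $\E|\bfR_{\a,p}|^q<\infty$ if and only if $\E|\bfW^{(p)}|^q<\infty$.
\item[\rm3.] Let $p>1$. Then $\E|\bfR_{\a,p}|^{q_*}<\infty$ always holds. For $q>q_*$, the condition $\E N^{q-1-(q-\a)/p}<\infty$ implies $\E|\bfR_{\a,p}|^q<\infty$.
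\end{enumerate}
\end{theorem}

Both exponents in part 3 are optimal; see Proposition~\ref{prop:sharp}. The proof rests on the following lemma. It is an analogue, for an exponential time horizon, of Lata\l a's \cite{La} two-sided estimates for iid sums.

\begin{lemma}\label{lem:levy}
Let $(M_t)$ be a real-valued, centered, square-integrable L\'evy process without Gaussian part, independent of $\cE$. Let $\Pi$ be its L\'evy measure and $\pi_r=\int|z|^r\Pi(dz)$. There is an absolute constant $C_0$ such that for all $q\ge2$,
\[
\frac{qB}{4\ex}\le\|M_\cE\|_{L^q}\le C_0\,qB\,,\qquad\text{where }B=\sup_{2\le r\le q}\frac{\pi_r^{1/r}}r\in[0,\infty]\,.
\]
\end{lemma}

\begin{proof}
{\em The upper bound.} We may assume $0<B<\infty$. Then $\E|M_1|^q<\infty$ by \cite[Theorem~25.3]{Sa}. As $\|M_t\|_{L^q}\le\lceil t\rceil\|M_1\|_{L^q}$, we have $m:=\|M_\cE\|_{L^q}\in(0,\infty)$. By Taylor's formula,
\[
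0\le|x+z|^q-|x|^q-q\,x|x|^{q-2}z\le\tfrac12q^2z^2(|x|+|z|)^{q-2}\,.
\]
It\^o's formula, localization and Fatou's lemma therefore give
\[
\E|M_t|^q\le\frac{q^2}2\int_0^t\!\!\int z^2\,\E(|M_s|+|z|)^{q-2}\,\Pi(dz)\,ds\,.
\]
Integrate against $\ex^{-t}dt$. By the inequalities of Lyapunov and Minkowski, $\E(|M_\cE|+|z|)^{q-2}\le(m+|z|)^{q-2}$. After division by $m^q$ we obtain
\[
1\le\frac{q^2}2\int\Big(\frac{|z|}m\Big)^2\Big(1+\frac{|z|}m\Big)^{q-2}\Pi(dz)\,.
\]
Write $q-2=n+\delta$ with an integer $n\ge0$ and $\delta\in[0,1)$. For $x>0$ we have $(1+x)^{q-2}\le(1+x^\delta)\sum_{j=0}^n(qx)^j/j!$. Thus
\[
1\le\frac12\sum_{j=0}^n\frac{q^{j+2}}{j!}\Big(\frac{\pi_{j+2}}{m^{j+2}}+\frac{\pi_{j+2+\delta}}{m^{j+2+\delta}}\Big)\,.
\]
Suppose that $m\ge C_0qB$ with $C_0\ge1$. Both orders $r$ in the $j$th term satisfy $j+2\le r\le q\wedge(j+3)$, whence
\[
\frac{\pi_r}{m^r}\le\Big(\frac r{C_0q}\Big)^r\le\Big(\frac{j+3}{C_0q}\Big)^{j+2}\,.
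\]
It follows that $1\le\sum_{j\ge0}(j+3)^{j+2}C_0^{-j-2}/j!$. The series converges for $C_0>\ex$ and tends to zero as $C_0\to\infty$. For a large absolute $C_0$ this is a contradiction.

{\em The lower bound.} Let $\wt M=M-M'$ for an independent copy $M'$ of $M$, and put $H=\sup_{t\le\cE}\wt M_t$. By symmetry and L\'evy's maximal inequality,
\begin{equation}\label{eq:H}
\tfrac12\E|\wt M_\cE|^r\le\E H^r\le\E|\wt M_\cE|^r\,,\qquad r>0\,.
\end{equation}
For $r\ge2$ we have $|x+y|^r+|x-y|^r\ge2|x|^r+2|y|^r$. Hence the $r$th absolute moment is superadditive over independent symmetric summands. Apply this to the jumps of $\wt M$ of modulus greater than $\varepsilon$ and the remaining part of $\wt M_t$, conditionally on the number of these jumps. Letting $\varepsilon\downarrow0$ gives $\E|\wt M_t|^r\ge2t\pi_r$, and so $\E H^r\ge\pi_r$.

The strong Markov property at the first passage above $x$ and the lack of memory of $\cE$ yield
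\[
\P(H>x+y)\ge\P(H>x)\,\P(H>y)\,,\qquad x,y>0\,.
\]
We use the moment inequality which goes with this ``new worse than used'' property in reliability theory; cf.\ \cite{BP}. Put
\[
\ell_r=\frac{\E H^r}{\Gamma(r+1)}=\int_0^\infty\frac{x^{r-1}}{\Gamma(r)}\,\P(H>x)\,dx\,.
\]
By the beta integral,
\[
\ell_r\ell_s\le\int_0^\infty\!\!\int_0^\infty\frac{x^{r-1}y^{s-1}}{\Gamma(r)\Gamma(s)}\,\P(H>x+y)\,dx\,dy=\ell_{r+s}\,.
\]
Now let $2\le r\le q$ and $k=[q/r]$, so that $q/2\le kr\le q$. Using \eqref{eq:H} and $(x/\ex)^x\le\Gamma(x+1)\le x^x$ for $x\ge1$, we get
\[
2\|M_\cE\|_{L^q}\ge\|\wt M_\cE\|_{L^q}\ge\|H\|_{L^{kr}}\ge\frac{kr}\ex\,\ell_{kr}^{1/(kr)}\ge\frac q{2\ex}\,\ell_r^{1/r}\ge\frac q{2\ex}\,\frac{\pi_r^{1/r}}r\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em Part 1.} The identity \eqref{eq:rep} holds coordinatewise. Both quantities in \eqref{eq:main} are comparable, within a factor $d$, to their maxima over the coordinates. We may therefore assume $d=1$. All constants below depend only on $\a$ and $p$. By Stirling's formula,
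\begin{equation}\label{eq:stir}
\|V\|_{L^r}\asymp\|U\|_{L^r}\asymp b_r^{1/r}\asymp r^{1/p}\,,\qquad r\ge2\,.
\end{equation}
Put $A=\sup_{2\le r\le q}r^{1/p-1}\|W\|_{L^r}$ and $M_t=L_t-t\,b_1\E W$. Then
\[
T=UW+\cE\,b_1\E W+M_\cE\,.
\]
Lemma~\ref{lem:levy}, \eqref{eq:pir} and \eqref{eq:stir} give $\|M_\cE\|_{L^q}\asymp qA$. Furthermore,
\[
\|UW\|_{L^q}\le Cq^{1/p}\|W\|_{L^q}\le CqA\,,\qquad \|\cE\,b_1\E W\|_{L^q}\le Cq\|W\|_{L^2}\le CqA\,.
\]
Hence $\|T\|_{L^q}\le CqA$. Conversely, $M_\cE=T-\E[T\mid U,W,\cE]$, so that $2\|T\|_{L^q}\ge\|M_\cE\|_{L^q}\ge cqA$. By \eqref{eq:rep} we conclude that
\[
\|R\|_{L^q}=\|T\|_{L^q}/\|V\|_{L^q}\asymp q^{1-1/p}A\,,
\]
which is \eqref{eq:main}.

{\em Parts 2 and 3.} For $q\ge2$, part 2 follows from part 1. For $q<2$ both moments are finite, because $\E|\bfW|^2<\infty$ by Lemma~\ref{lem:cluster}. Part 3 follows from part 2 and the same lemma.
\end{proof}

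Next we exploit the uniformity in $q$. We write $p'=p/(p-1)$, with $p'=1$ for $p=\infty$.

\begin{corollary}\label{cor:exp}
Let $p>1$.
\begin{enumerate}
\item[\rm1.] Assume $\P(\bfW^{(p)}\ne\mathbf0)>0$ and let $\theta>0$. Then $\E\exp(c|\bfR_{\a,p}|^\theta)<\infty$ for some $c>0$ if and only if $\theta\le p'$ and $\E\exp(c|\bfW^{(p)}|^\theta)<\infty$ for some $c>0$.
\item[\rm2.] If $\rho(t)\to0$ exponentially fast as $t\to\infty$, then $\E\exp(c|\bfR_{\a,p}|^{p'})<\infty$ for some $c>0$. In particular, $\bfR_{\a,2}$ is sub-Gaussian.
\end{enumerate}
\end{corollary}

\begin{proof}
A random variable $Z$ satisfies $\E\exp(c|Z|^\theta)<\infty$ for some $c>0$ exactly when $\|Z\|_{L^q}=O(q^{1/\theta})$. In part 1, necessity follows by taking $r=2$ and $r=q$ in \eqref{eq:main}. Sufficiency follows from $(q/r)^{1/p'}r^{1/\theta}\le q^{1/\theta}$ for $\theta\le p'$ and $r\le q$.

In part 2, $\P(N>2j+1)\le2\sum_{t>j}\rho(t)$ decays exponentially. Thus $\E N^{\kappa-1}\le(C\kappa)^\kappa$ for $\kappa\ge2$. In \eqref{eq:cluster} we have $\kappa\le q$ and $\kappa/q=1/p'+\a/(pq)$. Therefore $\|\bfW\|_{L^q}=O(q^{1/p'})$, and \eqref{eq:main} gives the same bound for $\bfR$.
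\end{proof}

\section{Exact tails of $\bfR_{\a,p}$}\label{sec:tails}
\subsection{Regularly varying cluster sums}
Here a large value of the limit is caused by a single cluster. For related results on randomly weighted series and on L\'evy processes see Hazra and Maulik \cite{HM} and Hult and Lindskog \cite{HL}.

\begin{theorem}\label{thm:heavy}
Let $\beta>\a$. Then $\P(|\bfR_{\a,p}|>x)$ is a regularly varying function with index $-\beta$ if and only if $\P(|\bfW^{(p)}|>x)$ is. In this case
\[
\lim_{x\to\infty}\frac{\P(|\bfR_{\a,p}|>x)}{\P(|\bfW^{(p)}|>x)}=\frac\beta{\beta-\a}\,\frac{\Gamma(1+(\beta-\a)/p)}{\Gamma(1+\beta/p)\,\Gamma(1-\a/p)}\,.
\]
\end{theorem}

\begin{proof}
Put $m_1(x)=\P(|\bfT|>x)$ and $m_2(x)=\P(U|\bfW|>x)+\Pi(|\bfz|>x)$. By Fubini's theorem, $\P(U>y)+\nu_p(y,\infty)=g^{-1}y^{-\a}\ov F(y)$. With \eqref{eq:rep} this gives
\begin{equation}\label{eq:m12}
m_1(x)=\E\big[\ov F(x/|\bfR|)\big]\,,\qquad m_2(x)=g^{-1}x^{-\a}\,\E\big[|\bfW|^\a\ov F(x/|\bfW|)\big]\,.
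\end{equation}
We first show that $m_1\sim m_2$ if one of the two functions, call it $m$, is regularly varying with index $-\beta$.

Separating the jumps of $\bfL$ of modulus greater than $1$, write
\[
\bfT=\bfJ_0+\bfJ_1+\dots+\bfJ_G+\bfT_0\,,\qquad \bfJ_0=U\bfW\,.
\]
The $\bfJ_i$ are independent of each other and of $(G,\bfT_0)$, and identically distributed for $i\ge1$. Both $G$ and $\bfT_0$ have moments of all orders, and
\[
m_2(x)=\P(|\bfJ_0|>x)+\E[G]\,\P(|\bfJ_1|>x)\,,\qquad x\ge1\,.
\]
If $G=0$ a.s., all terms involving $\bfJ_1$ are omitted. For $i=0,1$, independence gives
\[
\P(|\bfJ_i|>2x)\,\P(G\ge i,\,|\bfT-\bfJ_i|\le x)\le m_1(x)\,.
\]
Hence $\P(|\bfJ_i|>x)=O(m(x))$ for either choice of $m$. By Bonferroni's inequality, $J^*=\max_{0\le i\le G}|\bfJ_i|$ satisfies $\P(J^*>x)=m_2(x)+O(m(x)^2)$.

Consider the event that $G\le x^{1/8}$, $|\bfT_0|\le x^{7/8}$, and at most one of $|\bfJ_0|,\dots,|\bfJ_G|$ exceeds $x^{3/4}$. On this event $\big||\bfT|-J^*\big|\le2x^{7/8}$. Its complement has probability $O(m(x^{3/4})^2)+o(m(x))=o(m(x))$. Since $m(x\pm2x^{7/8})\sim m(x)$, it follows that $m_1\sim m_2$.

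Next, let $\sigma$ be a finite measure on $(0,\infty)$ and $\gamma>0$. Then $\int\ov F(x/z)\,\sigma(dz)$ is regularly varying with index $-\gamma$ if and only if $\sigma(x,\infty)$ is, and in that case their ratio tends to $\Gamma(1+\gamma/p)$. For $p=\infty$ this is trivial. For $p<\infty$ the integral is the Laplace transform at $x^p$ of the image of $\sigma$ under $z\mapsto z^{-p}$, so the claim is Karamata's Tauberian theorem \cite[Theorem~1.7.1$'$]{BGT}.

Apply this to both formulas in \eqref{eq:m12}. We find that $\P(|\bfR|>x)$ is regularly varying with index $-\beta$ if and only if $w(x)=\E[|\bfW|^\a\1(|\bfW|>x)]$ is regularly varying with index $\a-\beta$, and then
\[
\Gamma(1+\beta/p)\,\P(|\bfR|>x)\sim g^{-1}\Gamma(1+(\beta-\a)/p)\,x^{-\a}w(x)\,.
\]
By partial integration and Karamata's theorem, the condition on $w$ is equivalent to regular variation of $\P(|\bfW|>x)$ with index $-\beta$. In that case $x^{-\a}w(x)\sim\frac\beta{\beta-\a}\P(|\bfW|>x)$.
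\end{proof}

\subsection{Cluster sums satisfying a Cram\'er condition}
Let $d=1$; for $d>1$ the result and its proof apply to each projection $\bfu^\top\bfR$. Define the convex function
\[
\Lambda(s)=b_1s\,\E W^{(p)}+\int_0^\infty\E\big[\ex^{syW^{(p)}}-1-syW^{(p)}\big]\,\nu_p(dy)\,,\qquad s\ge0\,.
\]

\begin{theorem}\label{thm:light}
Let $p>1$. Assume that $\Lambda(\tau)=1$ and $\Lambda(\tau')<\infty$ for some $0<\tau<\tau'$. Then, as $x\to\infty$,
\[
\P(R_{\a,p}>x)\sim
\begin{cases}
\dfrac1\a\sqrt{\dfrac p{2\pi I(x)}}\;\ex^{-I(x)}\,,& p<\infty\,,\\[3mm]
\dfrac1\a\,\ex^{-\tau x}\,,& p=\infty\,,
\end{cases}
\]
where $I(x)=(p-1)(\tau x/p)^{p'}$. In particular, for $p=2$,
\[
\P(R_{\a,2}>x)\sim\frac2{\a\tau\sqrt\pi\,x}\,\ex^{-\tau^2x^2/4}\,.
\]
\end{theorem}

Thus the clusters affect the tail only through the scale $\tau$. For iid data and $p=2$ this is the Gaussian-type decay described in \cite{LMRS}. The proof uses the classical exponential change of measure, combined for $p<\infty$ with the scale invariance of the ratio.

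\begin{proof}
{\em The case $p=\infty$.} Here $R\eqd W+L_\cE$ and
\[
\Lambda(s)=\frac{\a s}{1-\a}\,\E W+s^\a\int_0^s\E[\ex^{yW}-1-yW]\,\nu(dy)\,.
\]
For $0<s<\tau'$ it follows that $\E\,\ex^{sW}<\infty$ and $s\Lambda'(s)=\a(\Lambda(s)+\E\,\ex^{sW}-1)$. In particular, $\tau\Lambda'(\tau)=\a\,\E\,\ex^{\tau W}$.

After the change of measure with density $\ex^{\tau L_t-t}$, the process $L$ is a L\'evy process with mean $\Lambda'(\tau)>0$. It is non-lattice because $\Pi\ne0$ has no atoms. Its potential measure $\mathcal U$ satisfies $\P(L_\cE\in dz)=\ex^{-\tau z}\,\mathcal U(dz)$. By the renewal theorem \cite[Theorem~I.21]{Be}, $\mathcal U(x+dz)\to dz/\Lambda'(\tau)$ vaguely as $x\to\infty$, and $\sup_x\mathcal U[x,x+1]<\infty$ by transience. Hence $\ex^{\tau x}\P(L_\cE>x)$ is bounded on $\R$ and tends to $1/(\tau\Lambda'(\tau))$. Dominated convergence yields
\[
\ex^{\tau x}\P(R>x)\to\frac{\E\,\ex^{\tau W}}{\tau\Lambda'(\tau)}=\frac1\a\,.
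\]

{\em The case $p<\infty$. Step 1: change of measure.} Let $(\xi_t,\eta_t)$ be the L\'evy process with $(\xi_1,\eta_1)\eqd(\xi,\zeta^p)$. By \eqref{eq:psi}, its L\'evy measure is $\int\P((yW,y^p)\in\cdot)\,\nu(dy)$, and $(\xi_t,\eta_t)\eqd(t^{1/\a}\xi,t^{p/\a}\zeta^p)$. The scaling relation implies that for every $v>0$,
\begin{equation}\label{eq:scale}
\frac\a p\log\Big(1+\frac1v\Big)\,\P(R>x)=\int_0^\infty\P\big(\xi_t>x\eta_t^{1/p},\ v<\eta_t\le v+1\big)\,\frac{dt}t\,.
\end{equation}
By \eqref{eq:psi}, \eqref{eq:fub} and the formula for exponential moments of a L\'evy process \cite[Theorem~25.17]{Sa},
\[
\Phi(s,\la):=\log\E\,\ex^{s\xi_1-\la\eta_1}=g\,\la^{\a/p}\big(\Lambda(s\la^{-1/p})-1\big)
\]
is finite near $(\tau,1)$ and vanishes at this point. Let $\wt\P$ have density $\ex^{\tau\xi_t-\eta_t}$ up to time $t$. Under $\wt\P$, $(\xi_t,\eta_t)$ is a L\'evy process with moments of all orders.

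Put $D_t=(\tau/p)\xi_t-\eta_t$ and $\mu=\wt\E\eta_1>0$. Differentiating the identity $\Phi(\tau\la^{1/p},\la)=0$ once and twice at $\la=1$ gives
\[
\wt\E D_1=0\,,\qquad \wt\E D_1^2=\mu/p'\,.
\]
Choose $v=(\tau x/p)^{p'}$, so that $I(x)=(p-1)v$. Since $\tau\xi_t-\eta_t=pD_t+(p-1)\eta_t$, the right-hand side of \eqref{eq:scale} equals
\begin{equation}\label{eq:tilt}
\ex^{-I(x)}\int_0^\infty\wt\E f_v(D_t,\eta_t-v)\,\frac{dt}t\,,
\end{equation}
where
\[
f_v(z,h)=\ex^{-pz-(p-1)h}\,\1\big(0<h\le1,\ z>v^{1/p'}(v+h)^{1/p}-v-h\big)\,.
\]
The lower bound on $z$ is at least $-1$ and tends to $-h/p'$ as $v\to\infty$. Hence $f_v$ is dominated by the integrable function $\ex^{-pz}\1(0<h\le1,z>-1)$, and $\iint f_v\to1/p$.

{\em Step 2: a local limit theorem.} We claim that under $\wt\P$, for $t\ge1$, the vector $t^{-1/2}(D_t,\eta_t-\mu t)$ has a density $\phi_t$ such that
\begin{equation}\label{eq:llt}
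\phi_t(\bfz)\le\frac C{1+|\bfz|^2}\,,\qquad \sup_\bfz|\phi_t(\bfz)-\phi(\bfz)|\to0\,,\quad t\to\infty\,.
\end{equation}
Here $\phi$ is the centered Gaussian density with the same covariance.

For $\theta\in\R^2$ we have $|\wt\E\,\ex^{i\theta_1\xi_t+i\theta_2\eta_t}|=\ex^{-t\omega(\theta)}$, where
\[
\omega(\theta)=\int_0^\infty\E\big[(1-\cos(\theta_1yW+\theta_2y^p))\,\ex^{\tau yW-y^p}\big]\,\nu(dy)\,.
\]
As $\Lambda(\tau)=1$, there is $a\ge1$ with $\P(1/a\le|W|\le a)>0$. Let $y_0$ be the largest number in $(0,1]$ with $\Delta:=a|\theta_1|y_0+|\theta_2|y_0^p\le1$. Restrict the integral to $y\le y_0$ and the expectation to $1/a\le|W|\le a$. Using $1-\cos u\ge u^2/3$ for $|u|\le1$, we get
\[
\omega(\theta)\ge c\,y_0^{-\a}\inf_{1/a\le|w|\le a}\int_0^1(\theta_1wy_0\,s+\theta_2y_0^p\,s^p)^2\,\nu(ds)\ge c\,y_0^{-\a}\Delta^2\,.
\]
The last step holds because $s$ and $s^p$ are linearly independent in $L^2((0,1),\nu)$. If $y_0=1$, then $\Delta\ge|\theta|$. Otherwise $1=\Delta\ge|\theta|y_0^p$. Thus $\omega(\theta)\ge c\,(|\theta|^2\wedge|\theta|^{\a/p})$, and the same bound holds for $t\,\omega(\theta/\sqrt t)$, $t\ge1$. In particular, the covariance is non-degenerate.

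The characteristic exponent of the centered process $(D_t,\eta_t-\mu t)$ has bounded second derivatives and zero gradient at the origin. Therefore the characteristic function of $t^{-1/2}(D_t,\eta_t-\mu t)$ and its derivatives up to order two are bounded by
\[
C(1+|\theta|^2)\exp\big(-c\,(|\theta|^2\wedge|\theta|^{\a/p})\big)\,,\qquad t\ge1\,.
\]
Fourier inversion, the central limit theorem and dominated convergence now give \eqref{eq:llt}.

{\em Step 3: evaluation of \eqref{eq:tilt}.} Put $t_v=v/\mu$ and assume $t_v\ge2$. For $t\le t_v/2$, Markov's inequality with the fourth central moment gives
\[
\wt\E f_v(D_t,\eta_t-v)\le\ex^p\,\wt\P(\eta_t-\mu t>v/2)\le C(t+t^2)\,v^{-4}\,.
\]
So this range contributes $O(v^{-2})$ to the integral in \eqref{eq:tilt}.

The range $t>t_v/2$ contributes $t_v^{-3/2}\iint f_v\,u_v$, where, after the substitution $t=t_v+s\sqrt{t_v}$,
\[
u_v(z,h)=\int_{-\sqrt{t_v}/2}^\infty\Big(\frac{t_v}t\Big)^2\phi_t\Big(\frac z{\sqrt t},\frac{h-\mu s\sqrt{t_v}}{\sqrt t}\Big)\,ds\,.
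\]
By \eqref{eq:llt} and $t/t_v\ge1/2$, for $z\in\R$ and $h\in(0,1]$ the integrand is at most
\[
\frac{C}{(t/t_v)^2+(t/t_v)(h/\sqrt{t_v}-\mu s)^2}\le\frac{C}{1+s^2}\,.
\]
Hence $u_v$ is uniformly bounded and converges pointwise to
\[
\int_\R\phi(0,-\mu s)\,ds=\mu^{-1}(2\pi\mu/p')^{-1/2}\,.
\]
The integral in \eqref{eq:tilt} is therefore asymptotic to $p^{-1}v^{-3/2}\sqrt{p'/(2\pi)}$. By \eqref{eq:scale},
\[
\P(R>x)\sim\frac1\a\sqrt{\frac{p'}{2\pi v}}\;\ex^{-I(x)}\,,
\]
and $p'/v=p/I(x)$.
\end{proof}

\section{Application to time series models}\label{sec:ex}
\subsection{Asymptotic independence and linear processes}
If $\Theta_t=0$ for $t\ne0$, as for iid sequences and stochastic volatility models, then $W^{(p)}=\Theta_0$. For a linear process with coefficients $(\psi_j)$ the limit has the form of Theorem~\ref{thm:limit}, with $W^{(p)}$ equal to a random sign times $\sum_j\psi_j/\|\psi\|_p$; see \cite[Section~4.2]{MMW2}.

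In these cases $W^{(p)}$ is bounded, so $\Lambda$ is finite everywhere for $p>1$. If $\P(W^{(p)}>0)>0$, then $\Lambda(s)\to\infty$ and Theorem~\ref{thm:light} applies. For $p=\infty$ it shows that $\E\exp(\tau R_{\a,\infty})=\infty$. The assertion in \cite[Corollary~4.2]{MMW2} that the moment generating function is finite everywhere should therefore be restricted to $p<\infty$.

\subsection{Affine stochastic recurrence equations and GARCH$(1,1)$}
We take the spectral tail processes of the following two models from \cite[Sections~4.3 and 4.4]{MMW2}. For the verification of \eqref{eq:mix} and \eqref{eq:ac} see \cite{MMW1,MW}.
\begin{enumerate}
\item[(a)] $X_t=A_tX_{t-1}+B_t$ under the Kesten--Goldie or the Grincevi\v cius--Grey conditions. Then $|\Theta_t|=|A_1\cdots A_t|$ for $t\ge1$, where the $A_t$ are iid, $\E|A_1|^\a\le1$ and $\P(|A_1|=1)<1$.
\item[(b)] $X_t=\sigma_tZ_t$ with $\sigma_t^2=\a_0+A_t\sigma_{t-1}^2$, $A_t=\a_1Z_{t-1}^2+\beta_1$ and standardized iid noise $(Z_t)$, under the Kesten--Goldie conditions. Then $A_1$ is non-degenerate, $\E A_1^{\a/2}=1$, and for $t\ge1$,
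\[
\rho(t)=\E\big[|Z_0|^\a\wedge\big((A_1\cdots A_t)^{\a/2}|Z_t|^\a\big)\big]\big/\,\E|Z_0|^\a\,.
\]
\end{enumerate}
For $\a\in(1,2)$, Propositions 4.4 and 4.6 in \cite{MMW2} show that all power moments of $R_{\a,p}$ are finite. We obtain the optimal order of exponential integrability.

\begin{proposition}
Consider model {\rm(a)} or {\rm(b)} under the standing assumptions, with $\a\in(0,2)\setminus\{1\}$ and $p>\a\vee1$. Then $\E\exp(c|R_{\a,p}|^{p'})<\infty$ for some $c>0$. Unless $R_{\a,p}=0$ a.s., the exponent $p'$ cannot be increased.
\end{proposition}

\begin{proof}
Use $x\wedge y\le\sqrt{xy}$. In (a) this gives $\rho(t)\le(\E|A_1|^{\a/2})^t$, and in (b) it gives $\rho(t)\le C(\E A_1^{\a/4})^{t-1}$. Both bases are less than $1$ by the Cauchy--Schwarz inequality. Now apply Corollary~\ref{cor:exp}.
\end{proof}

\subsection{An example attaining the critical order}
Let $K$ be a positive integer-valued random variable with $\E K^2<\infty$. Partition $\Z$ into blocks by a stationary renewal process with step distribution that of $K$. Independently of the partition, attach to the blocks iid copies of a symmetric variable $Z$ with $\P(|Z|>z)=z^{-\a}$, $z\ge1$. Let $X_t$ be the value attached to the block containing $t$. Regenerative sequences of this kind were used by Smith \cite{Sm} in extreme value theory.

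\begin{proposition}\label{prop:sharp}
Let $\a\in(0,2)\setminus\{1\}$ and $p\in(\a\vee1,\infty]$. The sequence $(X_t)$ satisfies the standing assumptions. For $q>0$ and $\kappa=q-(q-\a)/p$,
\[
\E|R_{\a,p}|^q<\infty\iff\E K^\kappa<\infty\iff\E N^{\kappa-1}<\infty\,.
\]
In particular, if $\P(K=j)=c\,j^{-3}(\log(j+1))^{-2}$, then $\E|R_{\a,p}|^q<\infty$ if and only if $q\le q_*$.
\end{proposition}

The number $q_*$ already appears in \cite[Proposition~4.7]{MMW2}. There a different construction gives infinite moments for certain orders above $q_*$ if $\a\le3/2$, and above a larger threshold if $\a>3/2$.

\begin{proof}
{\em Regular variation and moments.} Write $s\sim t$ if $s$ and $t$ lie in the same block, and let $\wh K_t$ be the length of the block containing $t$. The sequence $(\wh K_t)$ is stationary and ergodic, with $\P(\wh K_0=j)=j\P(K=j)/\E K$. Thus $\E\wh K_0<\infty$.

The variable $X_0$ is independent of the partition and of the values on the other blocks. Hence $(X_t)$ is regularly varying with $a_n=n^{1/\a}$, $\Theta_t=\Theta_0\1(t\sim0)$ and $N=\wh K_0$. By \eqref{eq:W},
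\[
\E|W^{(p)}|^q=\E\big[\wh K_0^{\a/p-1}\wh K_0^{q(1-1/p)}\big]\big/\E\wh K_0^{\a/p-1}=\E K^\kappa/\E K^{\a/p}\,.
\]
The equivalences follow from Theorem~\ref{thm:main} once \eqref{eq:mix} and \eqref{eq:ac} are verified. We take $r_n=\lceil\log n\rceil$.

{\em The anti-clustering condition.} We have
\[
n\E(|Z/a_n|\wedge1)^2\le C\,,\qquad \E(|Z/a_n|\wedge1)\le C(n^{-1}+n^{-1/\a})\,.
\]
Distinguishing whether $j\sim0$ or not, we bound the expression in \eqref{eq:ac} by
\[
C\sum_{j\ge l}\P(j\sim0)+C\,nr_n(n^{-2}+n^{-2/\a})\,.
\]
The second term tends to zero as $n\to\infty$. The first does so as $l\to\infty$, because $\sum_{j\in\Z}\P(j\sim0)=\E\wh K_0<\infty$.

{\em The mixing condition.} Fix $u,x,\la$ and put, omitting the exponential factor if $p=\infty$,
\[
h_n(j)=\int_{1/a_n}^\infty\big(1-\cos(ujy)\,\ex^{-\la jy^p}\1(y\le x)\big)\,\nu(dy)\,.
\]
Then $0\le h_n(j)\uparrow h(j)\le Cj^2$ as $n\to\infty$. Let $j_1,j_2,\dots$ be the lengths of the pieces into which the blocks cut $\{1,\dots,r\}$. Conditioning on the partition gives
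\[
\Psi_{n,r}=\E\prod_i\big(1-h_n(j_i)/n\big)\,,
\]
and each factor has modulus at most $1$.

Write $H_{n,r}=\sum_ih_n(j_i)=\sum_{t=1}^rh_n(j(t))/j(t)$, where $j(t)$ is the length of the piece containing $t$. We have $j(t)\le\wh K_t$, with equality if $\wh K_t\le t\wedge(r+1-t)$. Therefore
\begin{align*}
\E\Big|H_{n,r}-\sum_{t=1}^r\frac{h(\wh K_t)}{\wh K_t}\Big|
&\le r\,\E\Big[\frac{(h-h_n)(\wh K_0)}{\wh K_0}\Big]\\
&\quad+C\sum_{t=1}^r\E\big[\wh K_0\1(\wh K_0>t\wedge(r+1-t))\big]\,,
\end{align*}
which is $o(r)$ as $n,r\to\infty$. By the ergodic theorem, $H_{n,r}/r\to\vartheta:=\E[h(\wh K_0)/\wh K_0]$ in $L^1$.

Take $r=n$. For every $\varepsilon>0$,
\[
\P\big(\max_ij_i>\varepsilon\sqrt n\big)\le\P(\wh K_1>\varepsilon\sqrt n)+n\P(K>\varepsilon\sqrt n)\to0\,.
\]
So $\max_ih_n(j_i)/n\to0$ in probability, and $\Psi_{n,n}\to\ex^{-\vartheta}$ by bounded convergence. For $r=r_n$ we have $H_{n,r_n}\le Cr_n^2$, and hence
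\[
\Psi_{n,r_n}=1-\E H_{n,r_n}/n+O(r_n^4/n^2)=1-(\vartheta+o(1))/k_n\,.
\]
Thus $\Psi_{n,r_n}^{k_n}\to\ex^{-\vartheta}$ as well, which proves \eqref{eq:mix}.
\end{proof}

\section{Explicit formulas for all integer moments}\label{sec:formula}
Proposition~5.1 in \cite{MMW2} evaluates the even moments of $R_{\a,2}$ for $\a\in(1,2)$. The representation \eqref{eq:rep} gives a formula without these restrictions.

\begin{proposition}
Let $d=1$, $p\in(\a,\infty]$, and let $m\ge1$ be an integer with $\E|W^{(p)}|^m<\infty$. Then
\[
\E R_{\a,p}^m=\frac{m\cdot m!}{\a\,\Gamma(1+m/p)}\sum_{k=1}^m\frac1k\sum_{\substack{j_1,\dots,j_k\ge1\\ j_1+\dots+j_k=m}}\ \prod_{i=1}^k\frac{b_{j_i}\,\E[(W^{(p)})^{j_i}]}{j_i!}\,.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:pir}, all functions in \eqref{eq:chf} are $m$ times differentiable at zero. We compare their Taylor polynomials of degree $m$ in $s=iu$. That of $\chi$ is $P(s)=\sum_{j=1}^mb_j\E[W^j]s^j/j!$. Since $\E U^j=(j/\a-1)b_j$, that of the numerator is $1-P(s)+sP'(s)/\a$. Hence, up to terms of degree greater than $m$,
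\[
\sum_{j=1}^m\Gamma(1+j/p)\,\E[R^j]\,\frac{s^j}{j!}=\frac{sP'(s)}{\a(1-P(s))}=\frac s\a\,\frac d{ds}\sum_{k=1}^m\frac{P(s)^k}k\,.
\]
It remains to compare the coefficients of $s^m$.
\end{proof}

For example, for symmetric iid data and $p=2$ we have $b_2=\a/2$ and $b_4=\a(2-\a)/4$. The formula gives $\E R_{\a,2}^2=1$ and $\E R_{\a,2}^4=1+\a$, in agreement with \cite{LMRS,MMW2}.

\end{document}
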